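\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[left=2.3cm,right=2.3cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vc}{\mathbf}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\vh}{\mathbf{h}}
\newcommand{\vr}{\varrho}
\newcommand{\bphi}{\boldsymbol{\varphi}}
\newcommand{\Ds}{\mathbb{D}_x}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Div}{\operatorname{div}}
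\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\vol}{\operatorname{vol}}

\title{On the critical size of a cloud of rigid particles\\ moving in an incompressible viscous fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that $N$ rigid bodies of diameters $(r_n)_{n=1}^N$, immersed in an incompressible non--Newtonian fluid with a potential of growth $p>d$, $d=2,3$, leave no trace in the limit $N\to\infty$ provided their total mass and the sum $\sum_n r_n$ tend to zero. The shapes are arbitrary and collisions are allowed. This replaces the known exponential restriction on the packing volume by $N^{d-1}\sum_n r_n^d\to0$, and the new condition is optimal. For $p=d$ we obtain the same result up to a logarithmic factor. For the three--dimensional Navier--Stokes system and bodies of a common size $r$ and bounded density, we prove that the cloud is negligible if $Nr=o(\log(1/r))$. This condition is optimal as well.
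\end{abstract}

\section{Introduction}

Let $N$ rigid bodies $(\cS_n)_{n=1}^N$ of diameters $(r_n)_{n=1}^N$ move in an incompressible fluid that fills a bounded domain $\Omega\subset\R^d$, $d=2,3$. The viscous stress $\bS$ and the velocity $\vu$ are related by
\[
\bS\in\partial F(\Ds\vu),\qquad \Ds\vu=\tfrac12(\nabla\vu+\nabla^t\vu),
\]
where $F$ is a convex potential of growth $p$. We ask how large the cloud of bodies may be if the fluid is to ignore it as $N\to\infty$.

For $p\ge d$, Feireisl, Roy and Zarnescu \cite{FRZ2} proved that the cloud is negligible if
\begin{equation}\label{i1}
A^N\vol[N]\to0,\qquad \vol[N]=\sum_{n=1}^Nr_n^d,
\end{equation}
for a certain constant $A>1$ produced by their proof, and they conjectured that any $A>1$ would do. We show that the decisive quantity is the total \emph{length} $\sum_nr_n$. If $p>d$, it is enough that this length tends to zero (Theorem \ref{T1}), and it is not enough that it be small (Theorem \ref{T3}). For a Newtonian fluid in $\R^3$, the critical length is larger by a logarithm (Theorems \ref{T2} and \ref{T3}).

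\subsection{Fluid structure interaction problem}

Each body is a compact connected set of positive volume $|\cS_n|$, with a constant density $\vr_n>0$ and mass $m_n=\vr_n|\cS_n|$. These quantities depend on $N$, which we omit from the notation. The position and the velocity of the body are
\[
\cS_n(t)=\vh_n(t)+\mathbb{O}_n(t)\cS_n,\qquad
\vc{w}_n=\dot\vh_n+\dot{\mathbb{O}}_n\mathbb{O}_n^{-1}(x-\vh_n),
\]
where $\vh_n(t)$ is the barycentre and $\mathbb{O}_n(t)\in SO(d)$. Outside the bodies,
\begin{equation}\label{i2}
\Div\vu=0,\qquad \vr_f\big(\partial_t\vu+\Div(\vu\otimes\vu)\big)+\nabla P=\Div\bS+\vr_f\vc{g},\qquad \bS\in\partial F(\Ds\vu),
\end{equation}
with a constant $\vr_f>0$ and a given force $\vc g$. The fluid adheres to the bodies and to $\partial\Omega$. The bodies obey Newton's laws under the action of $\vc g$ and of the fluid stress. The potential satisfies
\begin{equation}\label{i3}
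F:\R^{d\times d}_{\rm sym}\to[0,\infty)\ \text{convex},\quad F(0)=0,\quad
\underline F|\mathbb D|^p-c\le F(\mathbb D)\le\overline F|\mathbb D|^p+c
\end{equation}
with positive constants $\underline F,\overline F,c$. Power--law and Bingham fluids are included, and $F=\mu|\mathbb D|^2$ gives the Navier--Stokes system.

\subsection{Asymptotic limit}

We work with the weak solutions of Judakov \cite{Ju}, which allow contacts. Their global existence is known for Newtonian fluids \cite{SST,Fe} and for power--law fluids with $p\ge4$ \cite{FHN}. The limit of one shrinking body was studied, among others, by Lacave and Takahashi \cite{LT}. Clouds of logarithmically many bodies were treated in \cite{FRZ1} for Newtonian fluids and in \cite{FRZ2} for non--Newtonian ones. Very heavy particles, by contrast, can act as fixed holes and create a Brinkman force \cite{BFRZ1}, as in Allaire's homogenization theory \cite{Al}.

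The strongest result we know of in the Newtonian case is due to Bravin, Feireisl, Roy and Zarnescu \cite{BFRZ2}. By grouping equal balls into clusters, they reach polynomially many balls in a periodic slab with slip boundary conditions. For equal balls of diameter $r$ and bounded density, the conditions compare as follows.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|l|l}
 & earlier condition & this paper & counterexample\\ \hline
$p>d$ & $N\le c|\log r|$ \cite{FRZ2} & $Nr\to0$ & $Nr=\ep$\\
$p=d=3$ & $N\le c|\log r|$ \cite{FRZ2} & $Nr|\log r|^{2/3}\to0$ & $Nr=\ep$\\
Newtonian, $d=2$ & $Nr^{2/5}|\log r|^{4/5}\to0$ \cite{BFRZ2} & $Nr|\log r|^{1/2}\to0$ & $Nr=\ep$\\
Newtonian, $d=3$ & $Nr^{3/5}|\log r|^{4/5}\to0$ \cite{BFRZ2} & $Nr/|\log r|\to0$ & $Nr\le\ep|\log r|$
\end{tabular}
\end{center}

As in \cite{FRZ1,FRZ2,BFRZ2}, the task is to make a solenoidal test function constant near every body while controlling its time derivative. We use two constructions. The first averages the translates of a piecewise constant solenoidal field, and omits those translates whose discontinuities meet a body. The weight comes from a convex envelope, as in the theory of sticky particles \cite{BG}. The second diverts the flow around the bodies, scale by scale, by the continuous max--flow min--cut duality of Strang \cite{St}. It is combined with a random mesh, in the spirit of the Federer--Fleming deformation \cite{FF}. The limit stress is identified by the convexity argument of \cite{FRZ2}.

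Section \ref{w} contains the weak formulation and the results. The two constructions occupy Sections \ref{r} and \ref{n}. We pass to the limit in Section \ref{a}, give the counterexamples in Section \ref{o}, and discuss what remains open in Section \ref{c}.

\section{Weak formulation, main results}\label{w}

\subsection{Weak formulation}

Let $\Omega$ be a bounded Lipschitz domain. We write $\|\cdot\|_{1,p}$ for the norm of $W^{1,p}$ and
\[
\cV=\{\vv\in W^{1,p}_0(\Omega;\R^d):\Div\vv=0\}.
\]
Smooth compactly supported solenoidal fields are dense in $\cV$. Their closure in $L^2$ is denoted by $L^2_{\rm sol}$. All fields are extended by zero outside $\Omega$.

A \emph{weak solution} consists of absolutely continuous motions $(\vh_n,\mathbb O_n)$, a velocity $\vu$ and a stress $\bS$ with the following properties.
\begin{itemize}
\item The bodies stay in $\overline\Omega$ and overlap at most in null sets. The density $\vr$ equals $\vr_n$ on $\cS_n(t)$ and $\vr_f$ in the rest of $\Omega$.
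\item We have $\vu\in L^\infty(0,T;L^2)\cap L^p(0,T;\cV)$, $\vu=\vc w_n$ a.e.\ on $\cS_n(t)$, and $\bS\in\partial F(\Ds\vu)$ a.e.
\item The identity
\begin{equation}\label{w1}
\int_0^T\!\!\int_\Omega\big[\vr\vu\cdot\partial_t\bphi+(\vr\vu\otimes\vu-\bS):\Ds\bphi+\vr\vc g\cdot\bphi\big]=-\int_\Omega\vr_0\vu_0\cdot\bphi(0)
\end{equation}
holds for all solenoidal $\bphi\in C^1_c([0,T)\times\Omega;\R^d)$ such that $\Ds\bphi(t)=0$ near $\bigcup_n\cS_n(t)$.
\item For a.a.\ $\tau\in(0,T)$,
\begin{equation}\label{w2}
\frac12\int_\Omega\vr|\vu|^2(\tau)+\int_0^\tau\!\!\int_\Omega\bS:\Ds\vu\le\frac12\int_\Omega\vr_0|\vu_0|^2+\int_0^\tau\!\!\int_\Omega\vr\vc g\cdot\vu.
\end{equation}
\end{itemize}
The weak solutions of \cite{FRZ2} have all these properties. By a weak solution of the \emph{limit problem} we mean a field $\vu\in L^\infty(0,T;L^2)\cap L^p(0,T;\cV)$ and a stress $\bS\in\partial F(\Ds\vu)$ satisfying \eqref{w1} with $\vr=\vr_0=\vr_f$ for all solenoidal test functions.

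\subsection{Main results}

Throughout, $\vc g\in L^\infty((0,T)\times\Omega;\R^d)$, and $(\vr_N,\vu_N,\bS_N)$ is a weak solution with $N$ bodies, where $N$ runs through a sequence tending to infinity. The initial data satisfy
\begin{equation}\label{w3}
\sqrt{\vr_{0,N}}\,\vu_{0,N}\to\sqrt{\vr_f}\,\vu_0\ \text{ in }L^2(\Omega;\R^d),\qquad\vu_0\in L^2_{\rm sol}.
\end{equation}
We put $p_d=\frac{3d+2}{d+2}$, so that $p_2=2$ and $p_3=\frac{11}5$, and
\[
\Lambda_n=\begin{cases}1&\text{if }p>d,\\ \big(\log(e+|\cS_n|^{-1})\big)^{1-1/d}&\text{if }p=d,\\ |\cS_n|^{1/d-1/p}&\text{if }p<d.\end{cases}
\]

\begin{Theorem}\label{T1}
Let $F$ satisfy \eqref{i3} with $p\ge p_d$, and let \eqref{w3} hold. Suppose that
\begin{equation}\label{w4}
\sum_{n=1}^N\big(r_n\Lambda_n+m_n\Lambda_n^2\big)\to0 .
\end{equation}
Then, up to a subsequence,
\begin{equation}\label{w5}
\vu_N\to\vu\ \text{ weakly in }L^p(0,T;\cV)\text{ and strongly in }L^2((0,T)\times\Omega;\R^d),
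\end{equation}
where $\vu$ is a weak solution of the limit problem with initial velocity $\vu_0$. If $F$ is strictly convex, the convergence is strong in $L^p(0,T;\cV)$.
\end{Theorem}

For $p>d$, hypothesis \eqref{w4} says only that the total length and the total mass tend to zero.

\begin{Theorem}\label{T2}
Let $d=3$ and $F=\mu|\mathbb D|^2$, $\mu>0$, and let \eqref{w3} hold. Suppose that $r_n\le r$ and $|\cS_n|\ge\lambda r^3$ for all $n$, where $r=r(N)\to0$ and $\lambda>0$ is fixed. Assume one of the following:
\begin{itemize}
\item[{\rm(a)}] $Nr\to0$ and $\sum_nm_n\to0$;
\item[{\rm(b)}] $Nr/\log(1/r)\to0$, and the densities $\vr_n$ are bounded above uniformly in $n$ and $N$.
\end{itemize}
Then \eqref{w5} holds up to a subsequence, and $\vu$ is a weak solution of the Navier--Stokes system with initial velocity $\vu_0$ that satisfies the energy inequality.
\end{Theorem}

\begin{Theorem}\label{T3}
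Let $\Omega$ be the unit ball, $\vc g=0$, $\vr_n=\vr_f=1$, and $0<\ep<\frac12$. In each of the following cases there are weak solutions with $N\to\infty$ balls of a common diameter $r$, satisfying \eqref{w3} with a smooth $\vu_0$, such that no subsequence of $\vu_N$ converges weakly in $L^p(0,T;\cV)$ to a weak solution of the limit problem:
\begin{itemize}
\item[{\rm(a)}] $F\in C^1$ satisfies \eqref{i3} with $p\ge p_d$ and depends only on $|\mathbb D|$, and $Nr=\ep$;
\item[{\rm(b)}] $d=3$, $F=\mu|\mathbb D|^2$, and $Nr\le\ep\log(1/r)$.
\end{itemize}
\end{Theorem}

\begin{Remark}
Let $p\ge d$, and let $\vr_{0,N}$ be bounded in $L^q$ for some $q>1$, as in \cite{FRZ2}. H\"older's inequality gives
\[
\sum_nm_n\Lambda_n^2\le C\Big(\sum_n|\cS_n|\Lambda_n^{2q'}\Big)^{1/q'}\le C\Big(\sum_nr_n\Big)^{1/q'},\qquad
\sum_nr_n\le\big(N^{d-1}\vol[N]\big)^{1/d}.
\]
Thus for $p>d$ condition \eqref{w4} follows from
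\[
N^{d-1}\vol[N]\to0,
\]
whereas $N^{d-1}\vol[N]=\ep^d$ in Theorem \ref{T3}(a). For $p=d$, the paper \cite{FRZ2} also assumes $|\cS_n|\ge\lambda r_n^\beta$. Treating the bodies with $r_n<N^{-2}$ separately, we then see that $(N\log N)^{d-1}\vol[N]\to0$ suffices. The assumptions of \cite{FRZ2} on the data give the convergence in \eqref{w3}. Hence Theorem \ref{T1} contains the main theorem of that paper and proves the conjecture that \eqref{i1} is sufficient for every $A>1$.
\end{Remark}

\begin{Remark}\label{Rweak}
For a Newtonian fluid, weak convergence in \eqref{w3} is enough, in both theorems, to obtain \eqref{w5} and the limit equation. Strong convergence of the data is used only from Section \ref{a2} on.
\end{Remark}

\section{Restriction operator}\label{r}

Constants $C$ are independent of $N$ and $t$, but may depend on a fixed test function. Note that $\cS_n(t)\subset\overline{B(\vh_n(t),r_n)}$ and that $\dot\vh_n$ is the mean value of $\vu_N$ over $\cS_n(t)$. In particular, $\vh_n$ is Lipschitz for each fixed $N$, and
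\begin{equation}\label{r1}
|\dot\vh_n(t)|\le\fint_{\cS_n(t)}|\vu_N|\le C\Lambda_n\|\vu_N(t)\|_{1,p}.
\end{equation}
The last bound follows from the H\"older and Sobolev inequalities. For $p=d$, use the estimate $\|\vv\|_{L^q}\le Cq^{1-1/d}\|\vv\|_{1,d}$ with $q=d\log(e+|\cS_n|^{-1})$.

\begin{Definition}\label{D1}
A solenoidal Lipschitz field $\bphi=\bphi(x)$ with compact support in $\Omega$ is \emph{approximable} if, for large $N$, there are solenoidal Lipschitz fields $\bphi_N(t,x)$ with compact support in $[0,T]\times\Omega$ such that
\begin{gather}
\nabla\bphi_N(t)=0\ \text{ in }B(\vh_n(t),2r_n)\text{ for all }n,t,\label{A1}\\
\|\bphi_N\|_{L^\infty}\le C,\qquad\sup_t\|\bphi_N(t)-\bphi\|_{1,p}\to0,\label{A2}\\
\Big|\int_\Omega\vr_N\vu_N\cdot\partial_t\bphi_N\Big|\le\ep_N\big(1+\|\vu_N(t)\|_{1,p}^2\big)\ \text{ for a.a.\ }t,\text{ where }\ep_N\to0.\label{A3}
\end{gather}
\end{Definition}

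Approximable fields form a linear space. The core of the paper is the following statement.

\begin{Proposition}\label{P1}
Under the hypotheses of Theorem \ref{T1}, or those of Theorem \ref{T2}, the approximable fields are dense in $\cV$.
\end{Proposition}

This section proves it in the setting of Theorem \ref{T1}.

\subsection{Piecewise constant fields}\label{r1s}

Consider a shape--regular triangulation of $\R^d$ of mesh size $\ell$, and a smooth solenoidal field $\vv$. The fluxes of $\vv$ through the faces of a simplex add up to zero, so there is a unique constant vector with the same fluxes. These vectors define a piecewise constant field $\Pi\vv$, the lowest order Raviart--Thomas interpolant \cite{RT}. Its normal component does not jump across faces, so it is solenoidal. On each simplex,
\begin{equation}\label{r2}
|\Pi\vv|\le C\sup|\vv|,\qquad|\Pi\vv-\vv|\le C\ell\sup|\nabla\vv|.
\end{equation}

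Let $\bphi^0$ be any compactly supported solenoidal field that is piecewise constant on such a mesh. It jumps across finitely many faces $\Sigma_k$. Choose a unit vector $\vc e$ transversal to all of them, and let $\vc j_k$ be the jump across $\Sigma_k$ in the direction $\vc e$. Let $\pi_k$ be the affine function that vanishes on $\Sigma_k$ and satisfies $\vc e\cdot\nabla\pi_k=1$, and let $C_k=\Sigma_k+\R\vc e$. For a Lipschitz function $\Theta$ with compactly supported derivative, set
\[
\bphi^\Theta(x)=\int_\R\Theta'(s)\,\bphi^0(x-s\vc e)\,ds .
\]
This field is solenoidal. We have
\begin{equation}\label{r3}
\bphi^\Theta=\sum_k\vc j_k1_{C_k}\Theta(\pi_k),\qquad
\nabla\bphi^\Theta=\sum_k\vc j_k\otimes\nabla\pi_k\,1_{C_k}\Theta'(\pi_k).
\end{equation}
The first formula is an integration by parts in $s$. The second holds in the sense of distributions: average the translates of the measure $\nabla\bphi^0$, which is carried by the faces, and use the coarea formula. In particular, $\bphi^\Theta$ is Lipschitz.

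Let $\mathcal F$ consist of all such fields with $\Theta$ smooth and $\supp\bphi^0+(\supp\Theta')\vc e\subset\Omega$. \emph{The linear span of $\mathcal F$ is dense in $\cV$.} Indeed, let $\vv\in C_c^\infty(\Omega)$ be solenoidal and let $\omega$ be a mollifier with small support. Taking $\bphi^0=\Pi\vv$ on a fine mesh, and $\Theta'$ close to a Dirac mass, we find $\bphi\in\mathcal F$ as close to $\vv$ in $L^1$ as we please, with support close to $\supp\vv$. Then $\omega*\bphi$ is close to $\omega*\vv$ in $C^1$. Finally, $\omega*\bphi$ is an average in $W^{1,p}$ of small translates of $\bphi$, and these belong to $\mathcal F$.

\subsection{Collapsing moving intervals}

Let finitely many weights $w_i>0$ and Lipschitz functions $y_i:[0,T]\to\R$ be given, and let $W=\sum_iw_i$. For a nonempty set $A$ of indices, put
\[
W_A=\sum_{i\in A}w_i,\qquad y_A=\frac1{W_A}\sum_{i\in A}w_iy_i,\qquad J_A=(y_A-W_A,\,y_A+W_A).
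\]

\begin{Lemma}\label{L1}
There are a Lipschitz function $\Phi$ on $[0,T]\times\R$ and, for each $t$, a partition $\cP(t)$ of the index set with the following properties. The intervals $J_A$, $A\in\cP(t)$, are disjoint, and $(y_i-w_i,y_i+w_i)\subset J_A$ for $i\in A$. Moreover,
\begin{equation}\label{r4}
|\Phi(t,s)-s|\le W,\qquad\partial_s\Phi=1-\sum_{A\in\cP(t)}1_{J_A},\qquad\partial_t\Phi=\sum_{A\in\cP(t)}\dot y_A1_{J_A},
\end{equation}
the second relation for every $t$ and a.a.\ $s$, and the third for a.a.\ $(t,s)$.
\end{Lemma}

\begin{proof}
Fix $t$ and let $\Psi$ be the convex envelope of
\[
G(s)=\tfrac12s^2-\sum_iw_i|s-y_i|.
\]
The function $G$ has a concave corner at each $y_i$, so no $y_i$ is a contact point. Hence $\Psi\in C^1$, and $\Psi'=G'$ on the contact set. Put $\Phi=\Psi'$.

Let $(\alpha,\beta)$ be a component of $\{\Psi<G\}$. It is bounded, and $\Psi$ coincides there with an affine function $l\le G$ tangent to $G$ at both ends. Let $A=\{i:\alpha<y_i<\beta\}$. For $s\ge\alpha$,
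\[
0\le G(s)-l(s)=\tfrac12(s-\alpha)^2-2\sum_{y_i>\alpha}w_i(s-y_i)_+ .
\]
The right--hand side and its derivative vanish at $\beta$. This gives $\beta-\alpha=2W_A$ and $\beta=y_A+W_A$, that is, $(\alpha,\beta)=J_A$. Taking $s=\alpha+2w_i$, $i\in A$, we get $y_i-w_i\ge\alpha$. By symmetry, $y_i+w_i\le\beta$. The sets $A$ form the partition $\cP(t)$, and $\Phi(t,\cdot)=\Phi^{\cP(t)}(t,\cdot)$, where
\[
\Phi^{\cP}(t,s)=s-\sum_{A\in\cP}\max\big\{-W_A,\min\{W_A,s-y_A(t)\}\big\}.
\]
This proves the first two relations in \eqref{r4}.

The envelope $\Psi$ depends continuously on $t$, uniformly in $s$. Being convex and $C^1$ in $s$, it has a derivative $\Phi(t,s)$ that is continuous in $t$. Thus $\Phi(\cdot,s)$ is a continuous selection from the finitely many Lipschitz functions $\Phi^\cP(\cdot,s)$, and is therefore Lipschitz, uniformly in $s$. Since $\partial_t\Phi=\partial_t\Phi^\cP$ a.e.\ on $\{\Phi=\Phi^\cP\}$, the last relation follows.
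\end{proof}

\subsection{Proof of Proposition \ref{P1} in the setting of Theorem \ref{T1}}

We show that every $\bphi=\bphi^\Theta\in\mathcal F$ is approximable. Apply Lemma \ref{L1} with the indices $i=(n,k)$ and
\[
y_{n,k}(t)=\pi_k(\vh_n(t)),\qquad w_{n,k}=2\max_j|\nabla\pi_j|\,(r_n+m_n\Lambda_n).
\]
The numbers $\Lambda_n$ are bounded away from zero, so $W\to0$ by \eqref{w4}. Define
\[
\bphi_N(t,\cdot)=\bphi^{\Theta\circ\Phi(t,\cdot)}.
\]
For large $N$ this field is compactly supported in $\Omega$.

If $x\in B(\vh_n(t),2r_n)$, then for each $k$ the number $\pi_k(x)$ lies in the interval $J_A$ with $(n,k)\in A$. There $\partial_s\Phi=0$, so \eqref{r3} yields \eqref{A1}. The intervals $J_A$ have total length $2W$. Hence \eqref{r3} and \eqref{r4} give
\[
\|\bphi_N(t)-\bphi\|_{L^\infty}\le CW,\qquad\|\nabla\bphi_N(t)-\nabla\bphi\|_{L^p}\le C(W+W^{1/p}),
\]
which is \eqref{A2}.

For the time derivative, the same formulas give
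\[
|\partial_t\bphi_N|\le C\sum_k\sum_{A\in\cP(t)}|\dot y_A|\,1_{\{\pi_k\in J_A\}} .
\]
The integral of $|\vu_N|$ over any hyperplane is at most $\|\nabla\vu_N\|_{L^1}$. The slab $\{\pi_k\in J_A\}$ meets the body $\cS_n(t)$ only if $(n,k)\in A$. Therefore, by \eqref{r1},
\[
\int_{\{\pi_k\in J_A\}}\vr_N|\vu_N|\le C\Big(|J_A|+\sum_{n:\,(n,k)\in A}m_n\Lambda_n\Big)\|\vu_N\|_{1,p}\le CW_A\|\vu_N\|_{1,p}.
\]
Since $W_A|\dot y_A|\le\sum_{i\in A}w_i|\dot y_i|$, a second use of \eqref{r1} shows that
\[
\int_\Omega\vr_N|\vu_N||\partial_t\bphi_N|\le C\|\vu_N\|_{1,p}\sum_iw_i|\dot y_i|\le C\|\vu_N\|_{1,p}^2\sum_n\big(r_n\Lambda_n+m_n\Lambda_n^2\big).
\]
This is \eqref{A3}. \qed

\section{Restriction operator for the Navier--Stokes system in $\R^3$}\label{n}

In the setting of Theorem \ref{T2}, the bodies may move with speed $r^{-1/2}$ and their total length may be unbounded. We therefore need modifications localized near the bodies.

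\subsection{Diverting a solenoidal field}

The first lemma clears a set of small surface density. It will be iterated many times, so it matters that the amplitude grows only by a factor close to one.

\begin{Lemma}\label{L2}
There are universal constants $\theta_0,C>0$ with the following property. Let $H\subset\R^3$ be a finite union of closed balls, $\ell>0$, $0<\theta\le\theta_0$, and let $\vv\in C_c^\infty(\R^3;\R^3)$ be solenoidal. Suppose that
\[
\cH^2(\partial H\cap B(x,\ell))\le\theta\ell^2\quad\text{whenever }\vv(x)\ne0 .
\]
Put $H'=\{x\in H:\dist(x,\supp\vv)\le\ell\}$ and $U=\{x:\dist(x,H')<\ell\}$. Then there is a solenoidal field $\vz\in L^\infty$ such that
\[
\vz=0\text{ in }H,\qquad\vz=\vv\text{ outside }U,\qquad\|\vz\|_{L^\infty}\le(1+C\theta^{1/4})\|\vv\|_{L^\infty}.
\]
\end{Lemma}

\begin{proof}
We may assume that $\ell=1$, $\|\vv\|_{L^\infty}=1$ and $H'\neq\emptyset$. Put $\ep=\theta^{1/4}$. It is enough to prove that
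\begin{equation}\label{n1}
\int_U\vv\cdot\nabla f\le(1+C\ep)\int_{U\setminus H}|\nabla f|\qquad\text{for all }f\in C_c^\infty(\R^3).
\end{equation}
Indeed, the Hahn--Banach theorem then gives $\vz\in L^\infty(U\setminus H)$ of norm at most $1+C\ep$ such that $\int_{U\setminus H}\vz\cdot\nabla f=\int_U\vv\cdot\nabla f$ for all $f$. We extend it by zero to $U\cap H$ and by $\vv$ outside $U$, noting that $\vv=0$ in $H\setminus U$.

By the coarea formula, \eqref{n1} follows once we show, for every smooth superlevel set $E$ of $f$, that
\begin{equation}\label{n2}
\int_U\vv\cdot d(D1_E)\le(1+C\ep)\,\nu(U),\qquad\nu=\cH^2|_{\partial E\setminus H}.
\end{equation}
Let $\chi=1_{E\setminus H}$, so that $|D\chi|\le\nu+\cH^2|_{\partial H}$. Write $B_x=B(x,\ep)$ and $\bar\chi(x)=\fint_{B_x}\chi$. Set $g=\Upsilon(\bar\chi)$, where $\Upsilon$ is continuous, equal to $0$ on $[0,\ep]$, equal to $1$ on $[1-\ep,1]$, and affine in between.

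If $\ep\le\bar\chi(x)\le1-\ep$, Poincar\'e's inequality gives $|D\chi|(B_x)\ge c\ep^3$. If also $\vv(x)\ne0$, then
\[
\cH^2(\partial H\cap B_x)\le\ep^4\le C\ep|D\chi|(B_x),
\]
and so $|D\chi|(B_x)\le(1+C\ep)\nu(B_x)$ for small $\theta_0$. Since $|\nabla\bar\chi(x)|\le|D\chi|(B_x)/|B_x|$, we obtain
\begin{equation}\label{n3}
|\vv(x)||\nabla g(x)|\le(1+C\ep)\,\nu(B_x)/|B_x|\quad\text{for a.a.\ }x.
\end{equation}

Let $0\le\zeta\le1$ be a $3$--Lipschitz function equal to $1$ where $\dist(\cdot,H')\le\frac13$ and to $0$ where $\dist(\cdot,H')\ge\frac23$. The function $\zeta(g-1_E)$ has compact support in $U$, and $\vv$ is solenoidal. Hence
\[
\int_U\vv\cdot d(D1_E)=\int_U(1-\zeta)\vv\cdot d(D1_E)+\int\zeta\,\vv\cdot\nabla g+\int(g-1_E)\,\vv\cdot\nabla\zeta .
\]
As $(1-\zeta)\vv$ vanishes on $H$, the first term is at most $\int_U(1-\zeta)\,d\nu$. By \eqref{n3} and Fubini's theorem, the second is at most $(1+C\ep)\int_U(\zeta+3\ep)\,d\nu$.

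The third integrand is carried by the set of points $x\in\supp\vv$ with $\frac13\le\dist(x,H')\le\frac23$. For these points, $B_x\subset U\setminus H$ by the definition of $H'$. Consequently,
\[
|g(x)-1_E(x)|\le2\fint_{B_x}|1_E(y)-1_E(x)|\,dy,
\]
and the translation estimate for $BV$ functions bounds the third term by $C\ep\nu(U)$. Adding the three bounds proves \eqref{n2}.
\end{proof}

\subsection{Composition}

For configurations $X=(x_n)_{n=1}^N$ and $X'=(x_n')_{n=1}^N$ of points in $\R^3$, write
\[
|X-X'|=\max_n|x_n-x_n'|,\qquad n_X(x,R)=\#\{n:|x_n-x|\le R\}.
\]
Fix a solenoidal $\bphi\in C_c^\infty(\Omega;\R^3)$, a length $a>0$ and a real threshold $n_0>0$. Set
\[
L=\frac{Na}{n_0},\qquad\gamma=\frac{19}{10},\qquad\lambda_k=2^{k+b},\qquad q_0=1,\quad q_{k+1}=\lambda_kq_k,\qquad a_k=q_ka .
\]
Here $b$ is a universal integer such that $\lambda_0\ge11$ and $196\pi\lambda_0^{\gamma-2}\le\theta_0$. Let $K\ge0$ be the least integer with $n_0q_K^\gamma>N$. Since $q_k\ge2^{k(k-1)/2}$, we have $\lambda_k\le C_\kappa q_k^\kappa$ for every $\kappa>0$. With $\kappa=\frac15$ this gives
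\begin{equation}\label{n4}
a_K\le a+Ca(N/n_0)^{2/3}=a+Ca^{1/3}L^{2/3}.
\end{equation}

\begin{Lemma}\label{L3}
Let $X_0,\dots,X_K$ be configurations with $|X_{k+1}-X_k|\le a_{k+1}+a_k$. There is a field
\[
\vv=\tilde\bphi+\sum_{k<K}\vc d_k,
\]
all of whose terms are smooth and solenoidal, with the following properties.
\begin{itemize}
\item[{\rm(i)}] $|\vv|\le C$, the support of $\vv$ lies within distance $Ca_K$ of $\supp\bphi$, and $\vv(x)=0$ whenever $n_{X_0}(x,3a)\ge n_0$.
\item[{\rm(ii)}] $\tilde\bphi$ is independent of the configurations, $\|\tilde\bphi\|_{C^2}\le C$, and $\|\tilde\bphi-\bphi\|_{C^1}\le Ca_K$.
\item[{\rm(iii)}] $\vc d_k$ depends only on $X_k,\dots,X_K$, and $|\vc d_k|+a_k|\nabla\vc d_k|\le C$. The $a$--neighbourhood of $\supp\vc d_k$ lies in a set $U_k$ with $|U_k|\le V_k$, where the numbers $V_k$ are independent of the configurations and
\begin{equation}\label{n5}
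\sum_ka_k^{-1}V_k^{1/m}\le CL^{1/m}a^{2/m-1}\qquad\text{for }\tfrac65\le m\le3 .
\end{equation}
\end{itemize}
The constants depend only on $\bphi$.
\end{Lemma}

\begin{proof}
Define the crowded sets
\[
Z_k=\{x:n_{X_k}(x,3a_k)\ge n_0q_k^\gamma\}.
\]
Let $Y_k$ be a maximal subset of $Z_k$ with mutual distances larger than $6a_k$, and let $H_k$ be the union of the closed balls of radius $7a_k$ centred in $Y_k$. Then $H_k$ contains the $a_k$--neighbourhood of $Z_k$. The closed balls of radius $3a_k$ centred in $Y_k$ are disjoint, so $\#Y_k\le N/(n_0q_k^\gamma)$.

By downward induction, we construct solenoidal fields $\vv_k\in C_c^\infty$ that vanish on $Z_k$. As $Z_K=\emptyset$, we start with $\vv_K=\bphi$. Suppose $\vv_{k+1}(x)\neq0$, so that $x\notin Z_{k+1}$. Each ball of $H_k$ meeting $B(x,a_{k+1})$ accounts for at least $n_0q_k^\gamma$ points of $X_k$ within distance $a_{k+1}+10a_k$ of $x$, and different balls account for different points. In the configuration $X_{k+1}$, these points lie within distance $2a_{k+1}+11a_k\le3a_{k+1}$ of $x$. There are thus at most $\lambda_k^\gamma$ such balls, and
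\[
\cH^2(\partial H_k\cap B(x,a_{k+1}))\le196\pi\lambda_k^{\gamma-2}a_{k+1}^2 .
\]
Lemma \ref{L2}, applied to $\vv_{k+1}$, $H_k$ and $\ell=a_{k+1}$, provides a field $\vz_k$. Put $\vv_k=\omega_k*\vz_k$, where $\omega_k$ is the standard mollifier of radius $a_k$. Then $\vv_k=0$ on $Z_k$, the support has grown by at most $2a_{k+1}+a_k$, and
\[
\|\vv_k\|_{L^\infty}\le\|\vz_k\|_{L^\infty}\le\|\bphi\|_{L^\infty}\prod_{j\ge0}\big(1+C\lambda_j^{-1/40}\big)\le C .
\]

The field $\vv=\vv_0$ satisfies (i), and has the required decomposition with
\[
\tilde\bphi=\omega_0*\dots*\omega_{K-1}*\bphi,\qquad\vc d_k=\omega_0*\dots*\omega_k*(\vz_k-\vv_{k+1}).
\]
Property (ii) and the pointwise bounds in (iii) are immediate. We may take $U_k=\bigcup_{y\in Y_k}B(y,2a_{k+1})$, which gives $V_k=CLa^2q_k^{3-\gamma}\lambda_k^3$. For $m\ge\frac65$ we have $(3-\gamma)/m-1\le-\frac1{12}$. Hence \eqref{n5} follows from the convergence of $\sum_kq_k^{-1/12}\lambda_k^{5/2}$.
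\end{proof}

\subsection{Flattening on a random mesh}

Where the bodies have small total length, we can make a field constant on each of them without essentially increasing its gradient. We use the following form of the Lov\'asz local lemma, see \cite[Theorem 1.1]{HSS}. Let finitely many bad events be determined by independent random variables. Suppose each shares variables with at most $\Delta$ bad events and has probability at most $1/(e(\Delta+1))$. Then, with positive probability, no bad event occurs. Moreover, if an event shares variables with at most $\Delta$ bad events, then conditioning on the absence of bad events increases its probability at most by the factor $e$.

\begin{Lemma}\label{L4}
There are universal constants $c_0,C>0$ and, for each $a>0$, a linear operator $\cK_a$ on smooth solenoidal fields with the following properties. The operator commutes with translations, fixes constants, and satisfies $|\cK_a\vv(x)|\le C\sup_{B(x,a)}|\vv|$. If $0<\delta\le a/2$, $\vv\in C_c^\infty$ is solenoidal, and $X=(x_n)$ satisfies
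\begin{equation}\label{n6}
\delta\,n_X(x,a)\le c_0a\quad\text{whenever }\vv(x)\ne0,
\end{equation}
then there is a solenoidal Lipschitz field $\vv^\flat$ such that
\begin{gather*}
\nabla\vv^\flat=0\ \text{ in }\bigcup_nB(x_n,\delta),\qquad\vv^\flat=\cK_a\vv\ \text{ outside }\bigcup_nB(x_n,a),\\
|\vv^\flat(x)|\le C\sup_{B(x,a)}|\vv|,\qquad|\nabla\vv^\flat(x)|\le C\sup_{B(x,a)}|\nabla\vv| .
\end{gather*}
\end{Lemma}

\begin{proof}
Let $\ell=a/100$. Take the standard periodic triangulation with vertices $\tau+\ell\mathbb Z^3$, $\tau\in[0,\ell)^3$. Displace the vertices independently and uniformly in balls of radius $\ep_0\ell$. For a small universal $\ep_0$, the result is always a uniformly shape--regular triangulation. With $\Pi$ the associated interpolant of Section \ref{r1s}, put
\[
\cK_a\vv=\fint\mathbb E[\Pi\vv]\,d\tau .
\]
The stated properties of $\cK_a$ follow from \eqref{r2} and the translation invariance of the law of the mesh.

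Fix $\tau$ and a face $\Sigma$. A point of $\Sigma$ with given barycentric coordinates has a probability density bounded by $C\ell^{-3}$, since one of the coordinates is at least $\frac13$. Therefore
\begin{equation}\label{n7}
\mathbb E\,\cH^2(\Sigma\cap A)\le C|A|/\ell\qquad\text{for every Borel set }A.
\end{equation}
If $\delta\le\ell$ and $\Sigma$ meets $B(x_n,\delta)$, then $\cH^2(\Sigma\cap B(x_n,2\delta))\ge c\delta^2$. By \eqref{n7}, the probability that $\Sigma$ meets $B(x_n,\delta)$ is at most $C\delta/\ell$. This is trivially true for $\delta>\ell$ as well.

Call a face \emph{active} if its undisplaced position is at distance less than $5\ell$ from $\{\vv\ne0\}$. The field $\Pi\vv$ jumps only across active faces. For each of them, let the bad event be that it meets $\bigcup_nB(x_n,\delta)$. By \eqref{n6}, this event has probability at most $Cc_0$. It depends on three vertices only. For small $c_0$ the local lemma applies, and we define
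\[
\vv^\flat=\fint\mathbb E[\,\Pi\vv\mid\text{no bad event occurs}\,]\,d\tau .
\]
This is an average of solenoidal fields that are constant on every ball $B(x_n,\delta)$. The bound on $|\vv^\flat|$ follows from \eqref{r2}. Also by \eqref{r2}, the jump of $\Pi\vv$ across a face is at most $C\ell\sup|\nabla\vv|$, the supremum being taken over the two adjacent simplices. By the local lemma, \eqref{n7} remains valid for the conditional expectation. Summing over the boundedly many faces near $x$, we obtain the bound on $|\nabla\vv^\flat(x)|$.

Finally, let $|x-x_n|\ge a$ for all $n$. The vertices that determine $\Pi\vv(x)$ then belong to no face that can meet one of the balls. They are independent of the conditioning, so $\vv^\flat(x)=\cK_a\vv(x)$.
\end{proof}

Since $\cK_a$ commutes with derivatives and fixes constants, we also have
\begin{equation}\label{n8}
|\nabla\cK_a\vv(x)|\le C\sup_{B(x,a)}|\nabla\vv|,\qquad\|\nabla(\cK_a\vv-\vv)\|_{L^\infty}\le Ca\|\vv\|_{C^2}.
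\end{equation}

\subsection{Proof of Proposition \ref{P1} in the setting of Theorem \ref{T2}}

We show that every solenoidal $\bphi\in C_c^\infty(\Omega;\R^3)$ is approximable.

\medskip\noindent\emph{Step 1: sampling the motion.} Introduce the time variable
\[
\sigma(t)=\int_0^t\big(1+\max_n|\dot\vh_n|\big).
\]
By \eqref{r1},
\begin{equation}\label{n9}
\dot\sigma\le Cr^{-1/2}\big(1+\|\vu_N\|_{1,2}\big).
\end{equation}
Let $X(\sigma)$ be the configuration of barycentres, extended as a constant before $0$ and after $\sigma(T)$. It is $1$--Lipschitz in $\sigma$. With $\beta(s)=(1-|s|)_+$, the weights
\[
\beta_{\vc i}(\sigma)=\prod_{k=0}^K\beta(\sigma/a_k-i_k),\qquad\vc i=(i_0,\dots,i_K)\in\mathbb Z^{K+1},
\]
form a partition of unity. If $\beta_{\vc i}(\sigma)>0$, the configurations $X_k=X(i_ka_k)$ satisfy $|X_k-X(\sigma)|\le a_k$. Lemma \ref{L3} then provides a field $\vv^{\vc i}=\tilde\bphi+\sum_k\vc d_k^{\vc i}$.

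The term $\vc d^{\vc i}_k$ does not depend on $i_0,\dots,i_{k-1}$. In the sum $\sum_{\vc i}\beta_{\vc i}\vc d_k^{\vc i}$ we can therefore sum over these indices first. The absolute values of the derivatives of the remaining weights add up to at most $\sum_{j\ge k}2/a_j\le4/a_k$. By \eqref{n5},
\begin{equation}\label{n10}
\Big\|\partial_\sigma\sum_{\vc i}\beta_{\vc i}\vv^{\vc i}\Big\|_{L^{6/5}}\le C\sum_ka_k^{-1}V_k^{5/6}\le CL^{5/6}a^{2/3}.
\end{equation}
The same bound holds with $\cK_a\vv^{\vc i}$ in place of $\vv^{\vc i}$, because $|\cK_a\vc d_k|\le C1_{U_k}$.

In what follows, $L\le CNr\le C\log(1/r)$ and $a\le r^{19/20}$. Thus $a_K\to0$ uniformly by \eqref{n4}, and the test functions constructed below are compactly supported in $\Omega$ for large $N$.

\medskip\noindent\emph{Step 2: case {\rm(a)}.} Take $a=r$ and $n_0=1$, so that $L=Nr$, and let
\[
\bphi_N(t)=\sum_{\vc i}\beta_{\vc i}(\sigma(t))\,\vv^{\vc i}.
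\]
By Lemma \ref{L3}(i), $\bphi_N$ is bounded and vanishes in every ball $B(\vh_n(t),2r)$. By \eqref{n5} with $m=2$,
\[
\|\nabla(\bphi_N(t)-\bphi)\|_{L^2}\le C(a_K+L^{1/2})\to0 .
\]
Since $\partial_t\bphi_N=0$ on the bodies, \eqref{n9} and \eqref{n10} give
\[
\Big|\int_\Omega\vr_N\vu_N\cdot\partial_t\bphi_N\Big|\le\vr_f\|\vu_N\|_{L^6}\|\partial_t\bphi_N\|_{L^{6/5}}\le CL^{5/6}r^{1/6}\big(1+\|\vu_N\|_{1,2}^2\big).
\]
This proves \eqref{A1}--\eqref{A3}.

\medskip\noindent\emph{Step 3: case {\rm(b)}, a single scale.} Let $8r\le a\le r^{19/20}$ and $n_0=c_0a/(3r)$. Then $L=3Nr/c_0$ does not depend on $a$. We add an index $j\in\mathbb Z$, with the weight $\beta(\sigma/r-j)$ and the configuration $X(jr)$. If $\beta(\sigma/r-j)\beta_{\vc i}(\sigma)>0$, then $|X(jr)-X_0|\le2a$. Hence $\vv^{\vc i}(x)\ne0$ implies
\[
n_{X(jr)}(x,a)\le n_{X_0}(x,3a)<n_0 .
\]
Lemma \ref{L4} thus applies to $\vv^{\vc i}$ and $X(jr)$ with $\delta=3r$. Call the resulting field $\vv^{\vc i,j}$, and set
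\[
\bphi^a(t)=\sum_{\vc i,j}\beta(\sigma(t)/r-j)\,\beta_{\vc i}(\sigma(t))\,\vv^{\vc i,j}.
\]
This field is bounded uniformly and satisfies \eqref{A1}.

The difference $\vv^{\vc i,j}-\cK_a\vv^{\vc i}$ is bounded and vanishes outside a set $O_j$ of measure at most $CNa^3$. Together with \eqref{n10}, this yields
\begin{equation}\label{n11}
\|\partial_\sigma\bphi^a\|_{L^{6/5}}\le CL^{5/6}a^{2/3}+Cr^{-1}(Na^3)^{5/6}\le Cr^{13/24}\log(1/r).
\end{equation}
The densities are bounded and $\frac{13}{24}>\frac12$. Hence \eqref{n9} and \eqref{n11} imply \eqref{A3} for $\bphi^a$, uniformly in $a$.

Next, Lemmas \ref{L3}, \ref{L4} and \eqref{n8} give
\[
|\nabla(\vv^{\vc i,j}-\bphi)|\le C(a_K+1_{O_j})+C\sum_ka_k^{-1}1_{U_k}.
\]
Taking the convex combination and using \eqref{n5}, we find at each time that $|\nabla(\bphi^a-\bphi)|\le f^0_a+f_a$ with nonnegative functions satisfying
\begin{equation}\label{n12}
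\|f_a^0\|_{L^2(\Omega)}=o(1),\qquad\|f_a\|_{L^{3/2}}\le CL^{2/3}a^{1/3},\qquad\|f_a\|_{L^3}\le CL^{1/3}a^{-1/3},
\end{equation}
uniformly in $a$ and $t$.

\medskip\noindent\emph{Step 4: averaging over scales.} Let $a$ run through the numbers $2^lr$, $l\in\mathbb N$, in $[8r,r^{19/20}]$. There are $M\ge c\log(1/r)$ of them. The average $\bphi_N=M^{-1}\sum_a\bphi^a$ is bounded and satisfies \eqref{A1} and \eqref{A3}. By \eqref{n12} and H\"older's inequality,
\[
\int f_af_{a'}\le CL\,(a/a')^{1/3}\qquad\text{for }a\le a'.
\]
Summing the geometric series, we conclude that
\[
\sup_t\|\nabla(\bphi_N(t)-\bphi)\|_{L^2}^2\le o(1)+\frac{CL}{M}\le o(1)+\frac{CNr}{\log(1/r)}\to0 .
\]
This is \eqref{A2}. \qed

\section{Asymptotic limit: Proof of Theorems \ref{T1} and \ref{T2}}\label{a}

In both theorems $p\ge2$, and the total mass and the total volume of the bodies tend to zero. By \eqref{i3}, every $\bS\in\partial F(\mathbb D)$ satisfies $\bS:\mathbb D\ge F(\mathbb D)$ and $|\bS|\le C(1+|\mathbb D|^{p-1})$. The energy inequality \eqref{w2} and the inequalities of Gronwall and Korn give
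\begin{equation}\label{a1}
\|\sqrt{\vr_N}\vu_N\|_{L^\infty L^2}+\|\vu_N\|_{L^p(0,T;\cV)}+\|\bS_N\|_{L^{p'}L^{p'}}\le C .
\end{equation}
Along a subsequence, $\vu_N\rightharpoonup\vu$ in $L^p(0,T;\cV)$ and $\bS_N\rightharpoonup\bS$ in $L^{p'}$.

Let $\vz_N$ be equal to $\vu_N$ in the fluid and to zero on the bodies. Then $\vz_N$ is bounded in $L^\infty L^2$. As $\vu_N$ is bounded in $L^2L^4$, we have $\vu_N-\vz_N\to0$ in $L^2L^2$. In particular, $\vu\in L^\infty L^2$.

\subsection{Limit in the momentum equation}

Let $\bphi$ be approximable and $\psi\in C^1_c[0,T)$. Then $\psi\bphi_N$ may be used in \eqref{w1}. To see this, fix $N$, extend $\bphi_N$ as a constant in time outside $[0,T]$, and mollify in $(t,x)$. By \eqref{A1} and the continuity of $\vh_n$, the gradient of the mollified field vanishes near the bodies. Its first derivatives converge boundedly and a.e.

The convective term does not see the bodies, because $\nabla\bphi_N=0$ there. Their momentum is small, since
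\[
\sum_n\int_{\cS_n(t)}\vr_N|\vu_N|\le\Big(\sum_nm_n\Big)^{1/2}\|\sqrt{\vr_N}\vu_N\|_{L^2}.
\]
Moreover, $\sqrt{\vr_{0,N}}\bphi_N(0)\to\sqrt{\vr_f}\bphi$ in $L^2$, and $\vz_N\otimes\vz_N$ is bounded in $L^1L^2$. Using \eqref{A2}, \eqref{A3} and \eqref{a1}, we arrive at
\begin{equation}\label{a2e}
\vr_f\int_\Omega(\vz_N(\tau)-\vu_0)\cdot\bphi=\int_0^\tau\!\!\int_\Omega\big[(\vr_f\vz_N\otimes\vz_N-\bS_N):\Ds\bphi+\vr_f\vc g\cdot\bphi\big]+o(1),
\end{equation}
uniformly for a.a.\ $\tau$. The integrals on the right are equicontinuous in $\tau$. By the Arzel\`a--Ascoli theorem,
\begin{equation}\label{a3}
\int_\Omega\vz_N\cdot\bphi\to\int_\Omega\vu\cdot\bphi\quad\text{in }L^\infty(0,T).
\end{equation}

By Proposition \ref{P1}, there is a sequence $(\bphi^i)$ of approximable fields that is dense in $\cV$. Since $\cV$ is compactly embedded in $L^2$, for every $\ep>0$ there are $I$ and $C_\ep$ such that
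\[
\|\vv\|_{L^2}\le\ep\|\vv\|_{1,p}+C_\ep\sum_{i\le I}\Big|\int_\Omega\vv\cdot\bphi^i\Big|\qquad\text{for all }\vv\in\cV.
\]
Applying this to $\vu_N-\vu$, we obtain \eqref{w5}. We can now pass to the limit in \eqref{a2e}. By density,
\begin{equation}\label{a4}
\vr_f\int_\Omega(\vu(\tau)-\vu_0)\cdot\bphi=\int_0^\tau\!\!\int_\Omega\big[(\vr_f\vu\otimes\vu-\bS):\Ds\bphi+\vr_f\vc g\cdot\bphi\big]\qquad\text{for all }\bphi\in\cV.
\end{equation}
This is equivalent to the weak momentum equation of the limit problem. We choose the weakly continuous representative of $\vu:[0,T]\to L^2_{\rm sol}$, for which $\vu(0)=\vu_0$.

\subsection{Identifying the limit in the viscous stress}\label{a2}

Fix $\tau\in(0,T]$ and an approximable $\bphi$. In \eqref{w2} at a time $t<\tau$, use the bound
\[
\frac12\int_\Omega\vr_N|\vu_N|^2(t)\ge\vr_f\int_\Omega\Big(\vz_N(t)\cdot\bphi-\frac12|\bphi|^2\Big)
\]
together with \eqref{a3}. Let $t\to\tau$, then $N\to\infty$, and finally $\bphi\to\vu(\tau)$ in $L^2$. In view of \eqref{w3}, we get
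\begin{equation}\label{a5}
\frac{\vr_f}2\|\vu(\tau)\|_{L^2}^2+\limsup_{N\to\infty}\int_0^\tau\!\!\int_\Omega\bS_N:\Ds\vu_N\le\frac{\vr_f}2\|\vu_0\|^2_{L^2}+\vr_f\int_0^\tau\!\!\int_\Omega\vc g\cdot\vu .
\end{equation}
For a Newtonian fluid, $\bS=2\mu\Ds\vu$ by linearity, and \eqref{a5} implies the energy inequality. This proves Theorem \ref{T2}.

For Theorem \ref{T1} we follow \cite{FRZ2}. As $p\ge p_d$, interpolation gives $\vu\in L^{p(d+2)/d}\subset L^{2p'}$ on $Q_T=(0,T)\times\Omega$. By \eqref{a4}, $\partial_t\vu\in L^{p'}(0,T;\cV^*)$. Hence $\vu\in C([0,T];L^2_{\rm sol})$ is an admissible test function, and the energy equality holds. We compare it with \eqref{a5} and use Fenchel's identity for the convex conjugate $F^*$:
\begin{equation}\label{a6}
\limsup_{N\to\infty}\int_{Q_T}\big[F(\Ds\vu_N)+F^*(\bS_N)\big]\le\int_{Q_T}\bS:\Ds\vu\le\int_{Q_T}\big[F(\Ds\vu)+F^*(\bS)\big].
\end{equation}
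Both convex functionals are weakly lower semicontinuous, so equality holds throughout. Thus $\bS\in\partial F(\Ds\vu)$ a.e., and $\int_{Q_T}F(\Ds\vu_N)\to\int_{Q_T}F(\Ds\vu)$.

\subsection{Strong convergence}

It follows that the nonnegative functions
\[
R_N=F(\Ds\vu_N)-F(\Ds\vu)-\bS:(\Ds\vu_N-\Ds\vu)
\]
tend to zero in $L^1(Q_T)$. If $F$ is strictly convex, this forces $\Ds\vu_N\to\Ds\vu$ in measure. By \eqref{i3} and Young's inequality,
\[
|\Ds\vu_N|^p\le C\big(1+R_N+|\Ds\vu|^p+|\bS|^{p'}\big),
\]
so the left--hand side is equi--integrable. Vitali's theorem and Korn's inequality complete the proof of Theorem \ref{T1}. \qed

\section{Optimality: Proof of Theorem \ref{T3}}\label{o}

\subsection{Clouds at rest}

The balls will have disjoint interiors and centres in $\{x_2=0\}$. Their union $G_N\subset B(0,\frac12)$ will be connected and invariant under all coordinate reflections $R$. A field is called \emph{symmetric} if $R\vv(Rx)=\vv(x)$ for all these reflections. The only symmetric rigid velocity field is zero.

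Let $\eta\in C_c^\infty(\Omega)$ be radial and equal to $1$ on $B(0,\frac12)$. Put
\[
\psi=x_1x_2\eta,\qquad\vu_0=\partial_2\psi\,\vc e_1-\partial_1\psi\,\vc e_2 .
\]
Define $\vu_{0,N}$ in the same way from $\chi(x_2/r)\psi$, where $\chi$ is smooth, even, zero on $[-1,1]$, and equal to $1$ outside $[-2,2]$. These fields are symmetric, solenoidal and uniformly bounded. They vanish near $G_N$ and converge to $\vu_0$ in $L^2$.

Let $\vu_N$ be a symmetric weak solution of \eqref{i2} in the fixed open set $\Omega\setminus G_N$, with zero boundary values and initial velocity $\vu_{0,N}$, satisfying the energy inequality. It is provided by the Galerkin method, combined in case (a) with the monotonicity argument, see \cite[Chapter 1, \S6 and Chapter 2, \S5]{Li}. We work in the closures of the symmetric solenoidal fields in $C_c^\infty(\Omega\setminus G_N)$, so no regularity of the boundary is needed. Extend $\vu_N$ by zero and keep the balls at rest.

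This is a weak solution of the fluid--structure problem. Indeed, let $\bphi$ be a test function admissible in \eqref{w1}. Since $G_N$ is connected, $\bphi(t)$ is a single rigid field near $G_N$. Averaging $\bphi$ over the group of reflections changes no term of \eqref{w1}. The average is symmetric, hence vanishes near $G_N$, and so \eqref{w1} holds for it.

\subsection{Case (a): a chain}

Take $r=\ep/N$ and the centres $(n-\frac{N+1}2)r\,\vc e_1$, $n=1,\dots,N$. Then $G_N$ contains the segment $\Gamma=[-\frac\ep2,\frac\ep2]\vc e_1$. As $p\ge p_d>d-1$, the trace on $\Gamma$ is a bounded operator on $W^{1,p}$. Every weak limit $\vu$ of $\vu_N$ therefore vanishes on $\Gamma$ for a.a.\ $t$.

Suppose $\vu$ solves the limit problem. As in Section \ref{a2}, it is continuous in $L^2$ and we may test by $\vu-\vu_0$. This gives
\[
\int_0^\tau\!\!\int_\Omega\big[F(\Ds\vu)-F(\Ds\vu_0)\big]\le\int_0^\tau\!\!\int_\Omega\bS:\Ds(\vu-\vu_0)\le-\int_0^\tau\!\!\int_\Omega\vu\otimes\vu:\nabla\vu_0\le C\tau .
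\]
Hence there are times $t_j\to0$ at which $\vu(t_j)$ is bounded in $W^{1,p}$ and vanishes on $\Gamma$. Then $\vu(t_j)\rightharpoonup\vu_0$ in $W^{1,p}$, so $\vu_0$ vanishes on $\Gamma$. This is a contradiction, since $\vu_0=x_1\vc e_1$ there.

\subsection{Case (b): a comb}

We arrange the balls in wires at the critical spacing familiar from homogenization \cite{CM}. Let $\ell$ be an integer multiple of $r$ with $\ell\log(1/r)\to1/\ep$ as $r\to0$. The set of centres consists of the points
\[
(ir,0,0)\quad\text{and}\quad(j\ell,0,ir),\qquad i,j\in\mathbb Z,\quad|ir|,|j\ell|\le\tfrac14 .
\]
Then $Nr\le\ep\log(1/r)$ for small $r$. Let $\Gamma=\{|x_1|,|x_3|\le\frac18,\ x_2=0\}$. We claim that
\begin{equation}\label{o1}
\int_\Gamma|\vv|^2\le C\ell\log(1/r)\int_{\{|x_2|<\ell\}}|\nabla\vv|^2
\end{equation}
for every $\vv\in W^{1,2}_0(\Omega)$ that vanishes on $G_N$.

Cover $\Gamma$ by cubes $Q$ of side $\ell$ centred in $\ell\mathbb Z\times\{0\}\times\ell\mathbb Z$. Each contains a row $A$ of about $\ell/r$ balls along its axis. If $\delta(y)$ is the distance from $y$ to this axis, the potential estimate for $\vv-\fint_Q\vv$ gives
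\[
\Big|\fint_Q\vv\Big|\le C\int_Q|\nabla\vv(y)|\fint_A\frac{dx}{|x-y|^2}\,dy\le\frac C\ell\int_Q\frac{|\nabla\vv(y)|}{r+\delta(y)}\,dy\le C\Big(\frac{\log(1/r)}{\ell}\Big)^{1/2}\|\nabla\vv\|_{L^2(Q)}.
\]
Insert this in the trace inequality $\int_{\Gamma\cap Q}|\vv|^2\le C\ell^2|\fint_Q\vv|^2+C\ell\int_Q|\nabla\vv|^2$ and sum over $Q$. This proves \eqref{o1}.

Suppose a subsequence of $\vu_N$ converges weakly to a weak solution $\vu$ of the Navier--Stokes system. By lower semicontinuity, $\vu$ satisfies the energy inequality. By local existence and weak--strong uniqueness \cite[Chapter V]{So}, there is $T_0>0$ such that $\vu\in C([0,T_0];W^{1,2})$ and the energy equality holds on $[0,T_0]$. Integrating the energy relations in time, we get
\[
\limsup_{N\to\infty}\int_0^{T_0}\!\!\int_\Omega\Big[\tfrac12|\vu_N|^2+2\mu(T_0-t)|\Ds\vu_N|^2\Big]\le\int_0^{T_0}\!\!\int_\Omega\Big[\tfrac12|\vu|^2+2\mu(T_0-t)|\Ds\vu|^2\Big].
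\]
Thus $\vu_N\to\vu$ strongly in $L^2(0,T_0/2;W^{1,2})$. The layers $\{|x_2|<\ell\}$ shrink to a plane while $\ell\log(1/r)$ stays bounded. Hence \eqref{o1} shows that $\vu=0$ on $(0,T_0/2)\times\Gamma$. By continuity, $\vu_0=0$ on $\Gamma$, which is false. \qed

\section{Concluding remarks}\label{c}

\subsection{Remaining gaps}

The conditions on the size of the cloud are optimal for $p>d$ and in Theorem \ref{T2}(b). For $p=d$, we have found the critical power of $r$, but we do not know whether the factor $|\log r|^{1-1/d}$ can be removed. It enters only through the bound \eqref{r1} on the speed of the bodies. For $d=3$ and $\frac{11}5\le p<3$, Theorem \ref{T1} requires $Nr^{2-3/p}\to0$ for equal balls, and we do not claim that this is optimal.

The examples of Section \ref{o} use touching balls, which are admitted here as in \cite{FRZ2,BFRZ2}. They do not exclude better results for clouds that are known to stay well separated.

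\subsection{Periodic setting}

In \cite{BFRZ2}, the problem in a slab is reduced by reflection to one on a flat torus. There every smooth solenoidal field is the sum of a constant and of finitely many solenoidal fields supported in small balls, as one sees by applying a partition of unity to a stream function or a vector potential. Constants need no modification. Sections \ref{r} and \ref{n} apply to the other terms after lifting the bodies to a bounded number of periods. Theorems \ref{T1} and \ref{T2} and Remark \ref{Rweak} therefore hold on the torus as well. We do not address the convergence of the individual trajectories, which is also studied in \cite{BFRZ2}.

\end{document}
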